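\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\db{\operatorname{D^b}}
\def\dfl{\operatorname{D^{fl}}}
\def\ds{\operatorname{D_{sg}}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}
\def\ge{\geqslant}
\def\h{\operatorname{H}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{RHom}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Q{\mathcal{Q}}
\def\R{\mathbb{R}}
\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\syz{\Omega}
\def\T{\mathcal{T}}
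\def\thick{\operatorname{thick}}
\def\Tor{\operatorname{Tor}}
\def\V{\operatorname{V}}
\def\X{\mathcal{X}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[DHKK complexities and growth of Betti numbers]{Non-vanishing of DHKK complexities for singularity categories\\
and growth of Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For a commutative noetherian ring $R$, let $\Delta(R)$ be the set of real numbers $t$ at which the complexity $\delta_t$ of Dimitrov, Haiden, Katzarkov and Kontsevich does not vanish on the singularity category of $R$.
We show that $\Delta(R)$ is bounded for every $R$, and find the optimal bound.
If it is nonempty, then $\Delta(R)=[-\log\kappa,b]$ with $0\le b\le\log\kappa$, where $\kappa$ is the largest curvature of the residue field of a localization of $R$.
We characterize the equality $b=\log\kappa$ by Bass numbers; it holds for all Gorenstein rings.
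It follows that, when the singularity category has a generator, a vanishing conjecture of Takahashi holds if and only if $R$ is locally a complete intersection.
\end{abstract}
\maketitle

\section{Introduction}

Consider a triangulated category $\T$ with a {\em generator} $G$, so that no proper thick subcategory of $\T$ contains $G$.
Every object $X$ is then a direct summand of an iterated extension of shifts of $G$.
Giving the shift $G[n]$ the cost $e^{nt}$ and minimizing the total cost, Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} obtain the {\em DHKK complexity} $\delta_t(G,X)$; see Definition \ref{delta}.
Their categorical entropy is formed from logarithms of these numbers, so one wants to know the set
$$
\Delta(\T)=\{t\in\R\mid\text{there are a generator $G$ and an object $X$ of $\T$ with $\delta_t(G,X)\ne0$}\}.
$$
Our concern is the set $\Delta(R)=\Delta(\ds(R))$, where $\ds(R)$ is the singularity category of a commutative noetherian ring $R$.
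The following was proposed in \cite{delta}; see also \cite[Conjecture 1.1]{AIT}.

\begin{conj}[Takahashi]\label{conj}
The set $\Delta(R)$ contains no nonzero real number.
\end{conj}

For a local ring with an isolated singularity, Takahashi \cite{delta} bounds $\Delta(R)$ in terms of Koszul homology, and verifies the conjecture when the ring is moreover a complete intersection.
Araya, Iima and Takahashi \cite[Theorem 1.3]{AIT} extend the boundedness to several classes of non-isolated singularities.

\begin{thm}[Araya--Iima--Takahashi]\label{ait}
Each of the following conditions implies that $\Delta(R)$ is bounded.
\begin{enumerate}[\rm(1)]
\item
$R$ is either local with an isolated singularity, or semilocal with $\dim R\le1$.
\item
$R$ is a two-dimensional semilocal J-0 domain or a finite-dimensional J-2 ring, and in addition $R$ is either Gorenstein, or Cohen--Macaulay local with a canonical module and a Gorenstein punctured spectrum.
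\end{enumerate}
\end{thm}

In this paper we remove all of these hypotheses and compute the best bound for each ring.
For a prime ideal $\p$ with residue field $k(\p)$, consider the {\em Poincar\'e series} and the {\em Bass series}
$$
\textstyle
P^\p(s)=\sum_{n\ge0}\dim_{k(\p)}\Tor_n^{R_\p}(k(\p),k(\p))\,s^n,\qquad
I^\p(s)=\sum_{n\ge0}\dim_{k(\p)}\Ext^n_{R_\p}(k(\p),R_\p)\,s^n.
$$
The reciprocal $\kappa_\p$ of the radius of convergence of $P^\p(s)$ is the {\em curvature} of $k(\p)$ in the sense of Avramov \cite{ifr}.
We put $\kappa(R)=\sup_{\p\in\spec R}\kappa_\p$.
For a local ring $(R,\m)$ this is just $\kappa_\m$.
Here is our main result.

\begin{thm}\label{main}
For every commutative noetherian ring $R$ the set $\Delta(R)$ is bounded.
It is empty unless $\ds(R)$ is nonzero and has a generator, and in that case the following hold.
\begin{enumerate}[\rm(1)]
\item
The supremum $\kappa=\kappa(R)$ is finite and attained, and
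$$
\Delta(R)=[-\log\kappa,\,b]\quad\text{for some real number $b$ with }0\le b\le\log\kappa.
$$
In particular, $\max\{|t|\mid t\in\Delta(R)\}=\log\kappa$.
\item
One has $b=\log\kappa$ if and only if there is a prime ideal $\p$ with $\kappa_\p=\kappa$ and $\lim_{s\uparrow1/\kappa}I^\p(s)/P^\p(s)=0$.
In particular, $\Delta(R)=[-\log\kappa,\log\kappa]$ if $R$ is Gorenstein.
\item
Assume that each localization $R_\p$ is Gorenstein, Golod, Burch, a nontrivial fiber product over its residue field, or of codepth at most three.
Then $b$ is the largest of $0$ and the numbers $\log\kappa_\p$ such that $R_\p$ is singular and Gorenstein.
\end{enumerate}
\end{thm}

The theorem decides Conjecture \ref{conj} for every ring.

\begin{cor}\label{lci}
Assume that $\ds(R)$ has a generator.
Then Conjecture \ref{conj} holds for $R$ if and only if $R_\p$ is a complete intersection for every prime ideal $\p$.
\end{cor}

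Thus the conjecture fails already for $k[x,y]/(x,y)^2$.
On the other hand, for $R=k[\![x,y,z]\!]/(x^2,y^2)$ the estimate $\Delta(R)\subseteq[-\log7,\log3]$ of \cite[Example 3.9]{AIT} improves to $\Delta(R)=\{0\}$.

In \cite{AIT}, boundedness is deduced from generation by direct summands and extensions.
We argue in the opposite direction, and get the following consequence of Theorem \ref{main}.

\begin{thm}\label{gen}
Assume that $\ds(R)$ is nonzero and has a generator.
Then there is a finitely generated $R$-module $H$ such that each object of $\ds(R)$ is a direct summand of an iterated extension in $\ds(R)$ of copies of $H$, with no shifts.
If $m(n)$ is the least number of copies needed for $H[n]$, then
$$
\Delta(R)=\Bigl[-\lim_{n\to\infty}\tfrac1n\log m(-n),\ \lim_{n\to\infty}\tfrac1n\log m(n)\Bigr].
$$
\end{thm}

Dey and Mifune \cite[Section 2]{DM} prove the first assertion for a Cohen--Macaulay local ring with a canonical module and a Gorenstein punctured spectrum whose module category has an extension generator.
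The second assertion says that the estimates of \cite[Lemma 2.10]{AIT} are asymptotically exact.
Outside the cases settled by Theorem \ref{main}(2)(3), we have this limit but no closed formula for $b$.
Example \ref{exs} shows that $b$ is not determined by Poincar\'e series, and that $0<b<\log\kappa$ can happen.
Concerning the finiteness of $\kappa(R)$, we mention that Kimura \cite{Ki} proves the upper semicontinuity of $\p\mapsto\kappa_\p$ over excellent rings.

The paper is arranged as follows.
Section 2 describes $\Delta(\T)$ by means of subadditive functions on $\T$.
In Section 3 we attach an interval $\Delta_0(R)$ to a local ring and bound it sharply, using truncations of the resolution of the residue field and their duals.
Section 4 studies the right endpoint of this interval.
In Section 5 we show that $\Delta(R)$ is the union of the intervals $\Delta_0(R_\p)$, prove the results stated above, and compute examples.

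\section{DHKK complexities and gauges on a triangulated category}

This section turns the non-vanishing of $\delta_t$ into the existence of a certain numerical function.

\begin{setup}
Subcategories are full and closed under isomorphisms.
In this section $\T$ denotes a triangulated category and $t$ a real number.
We write $\thick X$ for the smallest thick subcategory containing an object $X$.
\end{setup}

\begin{dfn}\label{delta}
For objects $X_1,\dots,X_r$ of $\T$, let $X_1\star\cdots\star X_r$ consist of the objects $Y$ for which there are exact triangles $Y_{i-1}\to Y_i\to X_i\rightsquigarrow$ for $1\le i\le r$ with $Y_0=0$ and $Y_r\cong Y$.
We allow $r=0$, and write $X^{\star r}$ when all $X_i$ equal $X$.
The {\em DHKK complexity} \cite{DHKK} is
$$
\textstyle
\delta_t(X,Y)=\inf\{\sum_{i=1}^re^{n_it}\mid Y\oplus Y'\in X[n_1]\star\cdots\star X[n_r]\text{ for some }Y'\in\T\}.
$$
It is finite precisely when $Y\in\thick X$; see \cite[Proposition 2.7]{delta}.
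\end{dfn}

The next definition collects the formal properties of $\delta_t(G,-)$.
Similar functions are the rank functions of Chuang and Lazarev \cite{CL} and the masses with a parameter of \cite{DHKK,Ik}, but we do not require additivity on direct sums.

\begin{dfn}
A {\em $t$-gauge} on $\T$ assigns to each object $X$ a real number $\rho(X)\ge0$ in such a way that
\begin{enumerate}[\rm(a)]
\item
$\rho(0)=0$ and $\rho(X[1])=e^t\rho(X)$,
\item
$\rho(X)\le\rho(Y)$ if $X$ is isomorphic to a direct summand of $Y$, and
\item
$\rho(Y)\le\rho(X)+\rho(Z)$ for each exact triangle $X\to Y\to Z\rightsquigarrow$.
\end{enumerate}
The composite of a $t$-gauge with an exact functor is again a $t$-gauge.
\end{dfn}

We shall often use the following properties tacitly.

\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item
The objects on which a $t$-gauge $\rho$ vanishes form a thick subcategory.
If $\rho$ vanishes on the cone of a morphism $X\to Y$, then $\rho(X)=\rho(Y)$.
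\item
For a thick subcategory $\X$ of $\T$, the $t$-gauges on $\T/\X$ are the $t$-gauges on $\T$ vanishing on $\X$.
\item
Let $G$ be a generator.
Then $\delta_t(G,-)$ is a $t$-gauge, and each $t$-gauge $\rho$ satisfies $\rho(X)\le\delta_t(G,X)\rho(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This follows from the axioms by rotating triangles.

(2) Let $\rho$ vanish on $\X$.
Two objects which are isomorphic in $\T/\X$ are joined by a roof of morphisms with cones in $\X$, so $\rho$ takes the same value on them by (1).
The quotient functor preserves direct sums, and each exact triangle in $\T/\X$ is isomorphic to the image of one in $\T$.
Hence $\rho$ is a $t$-gauge on $\T/\X$.
The converse is clear.

(3) Axioms (a) and (b) are evident for $\delta_t(G,-)$.
An exact triangle $X\to Y\to Z\rightsquigarrow$ gives an exact triangle $X\oplus X'\to Y\oplus X'\oplus Z'\to Z\oplus Z'\rightsquigarrow$ for any $X',Z'$.
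By the octahedral axiom, expressions of the outer terms as iterated extensions concatenate to one of the middle term.
This shows (c).
If $X\oplus X'\in G[n_1]\star\cdots\star G[n_r]$, then the axioms give $\rho(X)\le\sum_ie^{n_it}\rho(G)$, whence the last assertion.
\end{proof}

We can now describe the shape of $\Delta(\T)$.

\begin{prop}\label{shape}
Let $G$ be a generator of $\T$.
\begin{enumerate}[\rm(1)]
\item
One has $t\in\Delta(\T)$ if and only if $\T$ has a nonzero $t$-gauge.
The number $\delta_t(G,G)$ is $1$ in this case, and $0$ otherwise.
\item
If $\T\ne0$, then $\Delta(\T)$ is a closed, possibly unbounded, interval containing $0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $t\in\Delta(\T)$, then $\delta_t(G',-)$ is a nonzero $t$-gauge for some generator $G'$.
Conversely, a nonzero $t$-gauge $\rho$ has $\rho(G)>0$, so Lemma \ref{basic}(3) gives $\delta_t(G,G)\ge1$, and $t\in\Delta(\T)$.
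The inequality $\delta_t(G,G)\le1$ always holds.

(2) The function with value $1$ on all nonzero objects and $0$ on zero objects is a $0$-gauge.
If $\rho$ is a $t$-gauge and $0<\alpha\le1$, then $\rho^\alpha$ is an $\alpha t$-gauge.
So $\Delta(\T)$ is an interval containing $0$.
Its complement is $\{t\mid\delta_t(G,G)<1\}$, which is open because $\delta_t(G,G)$ is an infimum of continuous functions of $t$.
\end{proof}

Denote by $\ext H$ the subcategory of direct summands of objects of $\bigcup_{m\ge0}H^{\star m}$.
By the proof of Lemma \ref{basic}(3), it is closed under extensions, and the least $m$ needed for an object is subadditive on exact triangles.
The last result of this section is a converse to \cite[Lemma 2.10]{AIT}.

\begin{prop}\label{limit}
Assume that $\T$ is nonzero and has a generator, and that $\Delta(\T)=[a,b]$ is bounded.
\begin{enumerate}[\rm(1)]
\item
There is an object $H$ with $\T=\ext H$.
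\item
For any such $H$, let $m(n)$ be the least $m$ such that $H[n]$ is a direct summand of an object of $H^{\star m}$.
Then $b=\lim_{n\to\infty}\frac1n\log m(n)$ and $a=-\lim_{n\to\infty}\frac1n\log m(-n)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $G$ be any generator and $t>b$.
As $\delta_t(G,G)=0$, we can write
\begin{equation}\label{small}
\textstyle
G\oplus G'\in G[-n_1]\star\cdots\star G[-n_r]\quad\text{with}\quad\sum_ie^{-n_it}<1.
\end{equation}
Since $t>0$, all $n_i$ are positive.

(1) Using a number less than $a$, we similarly get $G\oplus G''\in G[l_1]\star\cdots\star G[l_u]$ with all $l_j$ positive.
Choose $N$ larger than all $n_i$ and $l_j$, and put $H=\bigoplus_{i=0}^NG[i]$.
Shifting the two expressions, we see by ascending and descending induction that $\ext H$ contains $G[n]$ for every $n\in\ZZ$.
Hence $\ext H=\T$.

(2) The object $H$ is a generator, and $e^{nb}=\delta_b(H,H[n])\le m(n)$ by Proposition \ref{shape}(1).
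For $t>b$, the expression \eqref{small} with $G=H$ gives $m(n)\le\sum_im(n-n_i)$.
Choose $c$ with $m(n)\le ce^{nt}$ for $0\le n\le\max_in_i$.
By induction this inequality holds for all $n\ge0$.
The formula for $b$ follows, and the one for $a$ is proved in the same way with the signs of the shifts reversed.
\end{proof}

\section{Non-vanishing of DHKK complexities and growth of Betti numbers}

We now work over a local ring and with complexes supported at its closed point.
No assumption is made on the singular locus.

\begin{setup}\label{local}
For a commutative noetherian ring $R$, let $\db(R)$ be the bounded derived category of finitely generated modules, so that $\ds(R)=\db(R)/\thick R$.
In this section and the next, $(R,\m,k)$ is a singular (that is, non-regular) local ring of embedding dimension $\nu$ and depth $d$, and $K$ is the Koszul complex on a minimal generating set of $\m$.
The {\em codepth} of $R$ is $\nu-d$.
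Put
$$
\beta_n=\dim_k\Tor_n^R(k,k),\qquad\mu_n=\dim_k\Ext_R^n(k,R),\qquad\kappa=\limsup_{n\to\infty}\beta_n^{1/n},
$$
$$
\textstyle
h=\sum_i\dim_k\h_i(K),\qquad c_n=h\,(\beta_{n-\nu}+\cdots+\beta_n).
$$
We have $\mu_d\ge1$, and $\beta_n\ge1$ for all $n\ge0$.
Hence $\kappa\ge1$ and $\limsup c_n^{1/n}=\kappa$.
\end{setup}

\begin{dfn}
Let $\dfl(R)$ be the subcategory of $\db(R)$ of complexes with homology of finite length.
Set
$$
\Q(R)=\dfl(R)/\thick K,\qquad\Delta_0(R)=\Delta(\Q(R)).
$$
As $k$ is a generator of $\dfl(R)$, a number $t$ lies in $\Delta_0(R)$ if and only if there is a $t$-gauge $\rho$ on $\dfl(R)$ with $\rho(K)=0$ and $\rho(k)>0$.
We use the same definition for a regular local ring; there $K\cong k$, so the set is empty.
Note that, by truncation, a $t$-gauge on $\dfl(R)$ or $\db(R)$ satisfies
\begin{equation}\label{devissage}
\textstyle
\rho(X)\le\sum_ie^{it}\rho(\h_i(X)).
\end{equation}
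\end{dfn}

The two triangles below are the source of all our sharp estimates.
The point of the second is that $\RHom_R(k,R)$ splits into shifts of $k$; this replaces the Gorenstein property.

\begin{lem}\label{key}
For each $n\ge1$ there are exact triangles
$$
U_n\to C_n\to V_n\rightsquigarrow,\qquad V_n'\to C_n'\to U_n'\rightsquigarrow
$$
in $\dfl(R)$ with $C_n,C_n'\in\thick K$ and the following properties.
\begin{enumerate}[\rm(1)]
\item
The complex $V_n$ has $k$ as a direct summand, and $V_n'$ has $\bigoplus_{i<n}k[-i]^{\oplus\mu_i}$ as a direct summand.
\item
The modules $\h_i(U_n)$ and $\h^i(U_n')$ vanish unless $n\le i\le n+\nu$.
The total homology of each of $U_n$ and $U_n'$ is a $k$-vector space of dimension at most $c_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ be the minimal free resolution of $k$, and $F_{\le n}$ its subcomplex formed by the terms of degree at most $n$.
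Write $(-)^*=\Hom_R(-,R)$, and put $C_n=K\otimes_RF_{\le n}$ and $C_n'=C_n^*$.
The triangles are those of the soft truncations
$$
U_n=\tau_{\ge n}C_n,\qquad V_n=\tau_{<n}C_n,\qquad V_n'=\tau^{<n}C_n',\qquad U_n'=\tau^{\ge n}C_n',
$$
where lower indices are homological and upper ones cohomological.

The subcomplexes $K\otimes_RF_{\le j}$ give a degreewise split filtration of $C_n$ with subquotients $K[j]^{\oplus\beta_j}$ for $0\le j\le n$.
Dually, $C_n'$ is filtered by the complexes $K^*[-j]^{\oplus\beta_j}$, and $K^*\cong K[-\nu]$.
Thus $C_n,C_n'\in\thick K$.
The complex $K[j]$ lies in homological degrees $j,\dots,j+\nu$, and $K^*[-j]$ lies in the same cohomological degrees.
So in both cases there is no homology beyond degree $n+\nu$, and only the subquotients with $j\ge n-\nu$ contribute to degrees at least $n$.
Their homology has total length $c_n$.
Multiplication by an element of $\m$ is null-homotopic on $K$, hence on $C_n$ and $C_n'$.
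This proves (2).

The inclusion $C_n\to K\otimes_RF$ and its dual $(K\otimes_RF)^*\to C_n'$ are bijective in degrees at most $n$.
They therefore induce isomorphisms in (co)homology in degrees less than $n$, and
$$
V_n\cong\tau_{<n}(K\otimes_Rk),\qquad V_n'\cong\tau^{<n}\RHom_R(K\otimes_Rk,R).
$$
The complex $K\otimes_Rk$ has zero differential and has $k$ as a direct summand.
Hence $k$ is a summand of $V_n$, and $\tau^{<n}\RHom_R(k,R)$ is a summand of $V_n'$.
Computed with an injective resolution of $R$, the complex $\RHom_R(k,R)$ is a complex of $k$-vector spaces.
So it is isomorphic to $\bigoplus_ik[-i]^{\oplus\mu_i}$, and (1) follows.
\end{proof}

For $X\in\db(R)$ we set
$$
\textstyle
P_X(s)=\sum_i\dim_k\Tor_i^R(X,k)\,s^i,\qquad I_X(s)=\sum_i\dim_k\Ext^i_R(k,X)\,s^i.
$$
Then $P_k=I_k$.
The first assertion below is analogous to a result of Anick \cite{An} on Hilbert series.

\begin{lem}\label{series}
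\begin{enumerate}[\rm(1)]
\item
The number $\kappa$ is finite, and $P_k(s)\to\infty$ as $s\uparrow1/\kappa$.
\item
Let $0<s<1/\kappa$.
Then $P_X(s)$ and $I_X(s)$ converge for all $X\in\db(R)$, and define a $(\log s)$-gauge and a $(-\log s)$-gauge, respectively.
\item
One has $\kappa_\p\le\kappa$ for all prime ideals $\p$, so that $\kappa(R)=\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $n\ge1$.
Since $C_n$ is perfect, for all large $m$ Lemma \ref{key} yields
$$
\beta_m\le\dim_k\Tor_m^R(V_n,k)=\dim_k\Tor_{m-1}^R(U_n,k)\le c_n\max\{\beta_{m-i}\mid n+1\le i\le n+\nu+1\}.
$$
By induction on $m$, the sequence $\beta_m/c_n^{m/(n+1)}$ is bounded.
Hence $\kappa^{n+1}\le c_n$, and $\kappa$ is finite.
For $0<s<1/\kappa\le1$ we get
\begin{equation}\label{cn}
\textstyle
\sum_{n\ge1}(\kappa s)^n\le\sum_{n\ge1}c_ns^n\le h(\nu+1)P_k(s),
\end{equation}
and the left side tends to infinity as $s\uparrow1/\kappa$.

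(2) If we allow the value $\infty$, then the axioms of a gauge follow from the long exact sequences.
Both functions are finite on $k$, hence on $\dfl(R)$.
As $\m$ annihilates $\Tor^R(-,k)$ and $\Ext_R(k,-)$, we have $P_{K\otimes X}(s)=(1+s)^\nu P_X(s)$ and $I_{K\otimes X}(s)=(1+s^{-1})^\nu I_X(s)$.
Since $K\otimes_RX\in\dfl(R)$, they are finite on $\db(R)$.

(3) Localizing the minimal free resolution of $R/\p$ shows that $P^\p$ is bounded coefficientwise by $P_{R/\p}$.
Now use (2).
\end{proof}

The main result of this section follows.

\begin{thm}\label{locthm}
One has $\Delta_0(R)=[-\log\kappa,b_0]$ for some $b_0$ with $0\le b_0\le\log\kappa$.
\end{thm}

\begin{proof}
Let $\rho$ be a $t$-gauge on $\dfl(R)$ with $\rho(K)=0$ and $\rho(k)>0$.
For $n>d$, Lemma \ref{key} and \eqref{devissage} give
\begin{align*}
\rho(k)&\le\rho(V_n)=\rho(U_n[1])\le c_ne^{nt}\rho(k)&&\text{if }t\le0,\\
e^{-dt}\rho(k)&\le\rho(V_n')=\rho(U_n'[-1])\le c_ne^{-nt}\rho(k)&&\text{if }t\ge0.
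\end{align*}
Taking $n$th roots and letting $n\to\infty$, we obtain $e^{|t|}\le\kappa$.
Thus $\Delta_0(R)\subseteq[-\log\kappa,\log\kappa]$.

For $X\in\dfl(R)$ put
$$
\sigma(X)=\limsup_{s\uparrow1/\kappa}P_X(s)/P_k(s).
$$
By \eqref{devissage} the ratio is at most $\sum_i\ell(\h_i(X))s^i$, where $\ell$ denotes length, so $\sigma(X)$ is finite.
Lemma \ref{series}(2) shows that $\sigma$ is a $(-\log\kappa)$-gauge.
We have $\sigma(k)=1$, while $\sigma(K)=0$ by Lemma \ref{series}(1), as $P_K(s)=(1+s)^\nu$.
Hence $-\log\kappa\in\Delta_0(R)$.
Proposition \ref{shape}(2) completes the proof.
\end{proof}

\section{Non-vanishing of DHKK complexities and growth of Bass numbers}

Keeping Setup \ref{local}, we determine when $b_0=\log\kappa$, and then give classes of rings with $b_0=0$.
A DHKK complexity is in general only subadditive on direct sums.
At the extreme value $t=\log\kappa$, however, it is additive on shifts of $k$.

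\begin{lem}\label{additive}
Assume that $\kappa>1$ and that $t=\log\kappa$ belongs to $\Delta_0(R)$.
Let $\rho=\delta_t(k,-)$, computed in $\Q(R)$.
Then $\rho(\bigoplus_ik[i]^{\oplus a_i})=\sum_ia_i\kappa^i$ for every finite direct sum of shifts of $k$.
\end{lem}

\begin{proof}
For a Laurent polynomial $f=\sum_ia_iz^i$ with coefficients in $\ZZ_{\ge0}$, write $f\cdot X=\bigoplus_iX[i]^{\oplus a_i}$ and $\phi(f)=\rho(f\cdot k)$.
We have $\phi(1)=1$ by Proposition \ref{shape}(1).
Hence $\phi(f)\le f(\kappa)$.
Also, $\phi$ is nondecreasing in each coefficient.
Since $X\mapsto\rho(f\cdot X)$ is a $t$-gauge, Lemma \ref{basic}(3) applied to the object $g\cdot k$ shows that
$$
\phi(fg)\le\phi(f)\phi(g).
$$

We first show that $\phi(N)=N$ for each integer $N\ge2$.
If not, then $\phi(N)=N^\alpha$ with $0\le\alpha<1$.
For an integer $a\ge1$, choose $j$ with $a\le N^j\le Na$; then $\phi(a)\le\phi(N)^j\le(Na)^\alpha$.
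For $n>d$, Lemma \ref{key} and \eqref{devissage} now give
$$
\kappa^{-d}\le\rho(V_n')=\rho(U_n'[-1])\le(\nu+1)\phi(c_n)\kappa^{-n}\le(\nu+1)(Nc_n)^\alpha\kappa^{-n}.
$$
Taking $n$th roots, we get $1\le\kappa^{\alpha-1}$, contrary to $\kappa>1$.

Next let $f\ne0$, and let $w$ be the difference of its highest and lowest exponents.
The power $f^m$ has at most $mw+1$ terms, so one of them, say $az^i$, satisfies $a\kappa^i\ge f(\kappa)^m/(mw+1)$.
Hence
$$
\phi(f)^m\ge\phi(f^m)\ge\phi(az^i)=a\kappa^i\ge f(\kappa)^m/(mw+1).
$$
Taking $m$th roots and letting $m\to\infty$ gives $\phi(f)\ge f(\kappa)$.
\end{proof}

With this lemma we can use the whole summand of $V_n'$ found in Lemma \ref{key}.

\begin{thm}\label{bass}
One has $\Delta_0(R)=[-\log\kappa,\log\kappa]$ if and only if $\lim_{s\uparrow1/\kappa}I_R(s)/P_k(s)=0$.
These conditions hold if $\limsup\mu_n^{1/n}<\kappa$, and in particular if $R$ is Gorenstein.
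\end{thm}

\begin{proof}
If $\limsup\mu_n^{1/n}<\kappa$, then $I_R(s)$ stays bounded as $s\uparrow1/\kappa$, and the limit is zero by Lemma \ref{series}(1).
It remains to prove the equivalence.

Suppose that the limit is zero, and put $\sigma(X)=\limsup_{s\uparrow1/\kappa}I_X(s)/P_k(s)$ for $X\in\dfl(R)$.
The ratio is at most $\sum_i\ell(\h_i(X))s^{-i}$, so $\sigma$ is a $(\log\kappa)$-gauge by Lemma \ref{series}(2).
We have $\sigma(k)=1$, and $\sigma(K)=0$ because $I_K(s)=(1+s^{-1})^\nu I_R(s)$.
Thus $\log\kappa\in\Delta_0(R)$, and Theorem \ref{locthm} applies.

Conversely, suppose that $\log\kappa\in\Delta_0(R)$.
By a theorem of Avramov \cite[Corollary 8.2.2]{ifr}, a local ring is a complete intersection if and only if its residue field has curvature at most $1$.
So if $\kappa=1$, then $R$ is Gorenstein and we are done.
Let $\kappa>1$.
With $\rho$ as in Lemma \ref{additive}, Lemma \ref{key} gives
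$$
\textstyle
\sum_{i<n}\mu_i\kappa^{-i}\le\rho(V_n')=\rho(U_n'[-1])\le c_n\kappa^{-n}
$$
for all $n\ge1$.
Let $0<s<1/\kappa$.
Multiplying by $(\kappa s)^n$, summing over $n$ and using \eqref{cn}, we obtain
$$
\frac{\kappa s}{1-\kappa s}\,I_R(s)\le h(\nu+1)P_k(s).
$$
Therefore $I_R(s)/P_k(s)\to0$ as $s\uparrow1/\kappa$.
\end{proof}

We turn to the opposite extreme.
Write $\syz^ik$ for the $i$th syzygy of $k$.
Condition (1) below is studied by Cuong and Kobayashi \cite{CK}.
It is satisfied by singular Golod rings \cite[Theorem 1.1]{CDEKPU}, by singular Burch rings \cite[Proposition 5.10]{DKT}, and by nontrivial fiber products over $k$ \cite[Section 2]{CK}.

\begin{prop}\label{zero}
One has $\Delta_0(R)=[-\log\kappa,0]$ if either
\begin{enumerate}[\rm(1)]
\item
$\syz^ik$ is a direct summand of $\syz^jk$ for some $i<j$, or
\item
$R$ is not Gorenstein and has codepth at most three.
\end{enumerate}
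\end{prop}

\begin{proof}
Suppose that there are $t>0$ and a $t$-gauge $\rho$ on $\dfl(R)$ with $\rho(K)=0$ and $\rho(k)>0$.
By Theorem \ref{locthm} it is enough to derive a contradiction.

(1) The $t$-gauge $\rho'=\rho(K\otimes_R-)$ on $\db(R)$ has $\rho'(R)=0$ and $\rho'(k)\ge\rho(k)>0$.
We get $e^{-it}\rho'(k)=\rho'(\syz^ik)\le\rho'(\syz^jk)=e^{-jt}\rho'(k)$, which is impossible.

(2) We use the following facts, due to Buchsbaum--Eisenbud, Weyman, Avramov--Kustin--Miller and Avramov--Golod, in the form recorded in \cite[1.2--1.4 and 1.7]{cod3}.
The DG algebra $K$ is linked to the graded algebra $A=\h(K)$ by quasi-isomorphisms of DG algebras, and $\sum_i(-1)^i\dim_kA_i=0$.
As $R$ is not a complete intersection, $A$ is a trivial extension $B\ltimes W$ with $B_+W=0$, where the graded algebra $B$ is of one of the following kinds.
\begin{itemize}
\item
In the classes $\mathbf{S}$, $\mathbf{T}$ and $\mathbf{B}$, one has $\sum_i(-1)^i\dim_kB_i=1$.
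\item
In the class $\mathbf{G}(r)$, the algebra $B$ has Poincar\'e duality, and $R$ is Gorenstein if $W=0$.
\item
In the class $\mathbf{H}(p,q)$, one has $A_3\ne0$ and $B=E\otimes_k\bigwedge(y)$, where $E_0=k$, $(E_+)^2=0$ and $\deg y=1$.
\end{itemize}
The quasi-isomorphisms, followed by restriction along $R\to K$, give an exact functor from the thick closure of $k$ in the derived category of DG $A$-modules to $\dfl(R)$.
It sends $A$ to $K$ and $k$ to $k$.
We pull back $\rho$ along it, so that $\rho(A)=0$ and $\rho(k)>0$.

If $W\ne0$, then the $A$-module $A_+=B_+\oplus W$ has a direct summand $k[j]$ with $j\ge1$.
Hence $e^{jt}\rho(k)\le\rho(A_+)=e^{-t}\rho(k)$, a contradiction.
If $W=0$, then only the class $\mathbf{H}(p,q)$ is possible, and $E_+\ne0$.
The exact sequence $0\to E[1]\to A\to E\to0$, where $E=A/yA$, gives $\rho(E)=e^{2t}\rho(E)$, so $\rho(E)=0$.
As $E_+$ is a direct sum of modules $k[j]$ with $j\ge1$, we again get $e^{jt}\rho(k)\le\rho(E_+)=e^{-t}\rho(k)$, a contradiction.
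\end{proof}

\section{Non-vanishing of DHKK complexities and localization}

It remains to assemble the local results.

\begin{setup}
In this section $R$ is an arbitrary commutative noetherian ring, and $\sing R$ is the set of prime ideals $\p$ with $R_\p$ singular.
By Lemma \ref{basic}(2), we regard gauges on $\ds(R)$ as gauges on $\db(R)$ which vanish on $R$.
Recall that a complex in $\db(R)$ is an iterated extension of shifts of modules $R/\q$ with $\q$ in its support.
\end{setup}

The following local-global principle does not need a generator.

\begin{prop}\label{locglob}
The category $\ds(R)$ has a nonzero $t$-gauge if and only if $t\in\Delta_0(R_\p)$ for some $\p\in\sing R$.
\end{prop}

\begin{proof}
For a prime ideal $\p$, let $K^\p$ be the Koszul complex over $R_\p$ on a minimal generating set of $\p R_\p$.
Let $\sigma$ be a $t$-gauge on $\dfl(R_\p)$ with $\sigma(K^\p)=0$ and $\sigma(k(\p))>0$.
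Then $X\mapsto\sigma(K^\p\otimes_{R_\p}X_\p)$ is a $t$-gauge on $\db(R)$ which vanishes on $R$.
It is positive on $R/\p$, since $k(\p)$ is a direct summand of $K^\p\otimes_{R_\p}k(\p)$.

Conversely, let $\rho$ be a nonzero $t$-gauge on $\ds(R)$.
Choose a prime ideal $\p$ maximal with respect to $\rho(R/\p)>0$.
Let $\X$ be the subcategory of $\db(R)$ of complexes supported in $\V(\p)$, and consider the localization functor $\X\to\dfl(R_\p)$.
By the choice of $\p$, we have $\rho(X)=0$ for all $X\in\X$ with $X_\p=0$.

For $X,Y\in\X$ there is an isomorphism $\Hom_{\db(R)}(X,Y)_\p\cong\Hom_{\db(R_\p)}(X_\p,Y_\p)$.
So every morphism $X_\p\to Y_\p$ is, up to a unit of $R_\p$, the localization of a morphism $X\to Y$.
This has three consequences.
First, the essential image of $\X$ is closed under shifts and cones; as it contains $k(\p)$, it is all of $\dfl(R_\p)$.
Second, each exact triangle in $\dfl(R_\p)$ is isomorphic to the localization of one in $\X$.
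Third, if $X_\p\cong Y_\p$, then there is a morphism $X\to Y$ whose cone vanishes at $\p$, and hence $\rho(X)=\rho(Y)$.

Thus $\sigma(X_\p)=\rho(X)$ for $X\in\X$ is a well-defined function on $\dfl(R_\p)$ satisfying axioms (a) and (c).
If $Y_\p\cong X_\p\oplus X'_\p$ with $X,X',Y\in\X$, then $\rho(X)\le\rho(X\oplus X')=\rho(Y)$, so it satisfies (b) as well.
We have $\sigma(k(\p))=\rho(R/\p)>0$.
The Koszul complex $L$ on a generating set of $\p$ is perfect and lies in $\X$, and $K^\p$ is a direct summand of $L_\p$.
Hence $\sigma(K^\p)\le\rho(L)=0$.
Therefore $t\in\Delta_0(R_\p)$, and in particular $R_\p$ is singular.
\end{proof}

Since $R$ may have infinitely many maximal ideals, we need a bound which is uniform in $\p$.
For this we combine noetherian induction with an estimate by Koszul homology, in the spirit of the bound in \cite{delta}.

\begin{lem}\label{uniform}
For each $X\in\db(R)$ there is a real number $t_0$ such that $\rho(X)=0$ for all $t<t_0$ and all $t$-gauges $\rho$ on $\ds(R)$.
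\end{lem}

\begin{proof}
The objects with this property form a thick subcategory $\X$ of $\db(R)$.
If $\X\ne\db(R)$, choose a prime ideal $\p$ maximal with respect to $R/\p\notin\X$.
Let $L$ be the Koszul complex on a generating set of $\p$.
Each $\h_i(L)$ is a finitely generated module over the domain $R/\p$, so there is an exact sequence
$$
0\to(R/\p)^{\oplus h_i}\to\h_i(L)\to T_i\to0
$$
with $T_i$ a torsion $R/\p$-module.
The choice of $\p$ shows $T_i\in\X$.
Take $t_0$ which works for the finitely many nonzero $T_i$ and satisfies $\theta:=\sum_{i\ge1}h_ie^{(i+1)t_0}<1$.
Let $t<t_0$, and let $\rho$ be a $t$-gauge on $\ds(R)$.
As $\rho(L)=0$, the exact triangle $\tau_{\ge1}L\to L\to R/\p\rightsquigarrow$ gives
$$
\textstyle
\rho(R/\p)=e^t\rho(\tau_{\ge1}L)\le\sum_{i\ge1}e^{(i+1)t}\rho(\h_i(L))\le\theta\,\rho(R/\p).
$$
Hence $\rho(R/\p)=0$.
This shows $R/\p\in\X$, a contradiction.
\end{proof}

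We are ready to prove the results announced in Section 1.

\begin{proof}[Proof of Theorem \ref{main}]
If $\ds(R)$ is zero or has no generator, then $\Delta(R)$ is empty by definition.
So let $G$ be a generator of $\ds(R)\ne0$.
By Propositions \ref{shape}(1) and \ref{locglob} and Theorem \ref{locthm},
$$
\Delta(R)=\bigcup_{\p\in\sing R}\Delta_0(R_\p)=\bigcup_{\p\in\sing R}[-\log\kappa_\p,\,b_\p],\qquad\text{where }0\le b_\p\le\log\kappa_\p.
$$
Note that $\kappa_\p=0$ when $R_\p$ is regular.

(1) The set $\Delta(R)$ is a closed interval containing $0$ by Proposition \ref{shape}(2), and it is bounded below by Lemma \ref{uniform} applied to $G$.
It thus has a least element, which must be $-\log\kappa_\p$ for some $\p\in\sing R$.
Then $\kappa_\q\le\kappa_\p$ for all prime ideals $\q$, so $\kappa=\kappa_\p<\infty$.
Since $b_\q\le\log\kappa_\q\le\log\kappa$ for all $\q\in\sing R$, the assertion follows.

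(2) The number $\log\kappa$ lies in $\Delta(R)$ if and only if $b_\p=\log\kappa_\p=\log\kappa$ for some $\p\in\sing R$.
Apply Theorem \ref{bass} to $R_\p$.
If $R$ is Gorenstein, then any $\p$ with $\kappa_\p=\kappa$ will do.

(3) Let $\p\in\sing R$.
If $R_\p$ is Gorenstein, then $b_\p=\log\kappa_\p$ by Theorem \ref{bass}.
Otherwise $b_\p=0$ by Proposition \ref{zero}.
The number $b$ is the largest of the $b_\p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lci}]
If $\ds(R)=0$, then all $R_\p$ are regular and both conditions hold.
Otherwise, Theorem \ref{main}(1) shows that $\Delta(R)=\{0\}$ if and only if $\kappa_\p\le1$ for all $\p$.
By \cite[Corollary 8.2.2]{ifr}, the inequality $\kappa_\p\le1$ holds exactly when $R_\p$ is a complete intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Theorem \ref{main} and Proposition \ref{limit}(1) give an object $H$ with $\ds(R)=\ext H$.
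Each shift of $H$ has the same property, and truncating a projective resolution of $H$ shows that some shift is isomorphic in $\ds(R)$ to a module.
The formula is Proposition \ref{limit}(2).
\end{proof}

We close with examples showing that all positions of $b$ allowed by Theorem \ref{main}(1), the two extremes and the interior, occur.

\begin{ex}\label{exs}
Let $k$ be a field and $\lambda=(3+\sqrt5)/2$.
Each ring below has finite spectrum, so the direct sum of its quotients by prime ideals is a generator.
We write $P^S$ for the Poincar\'e series of $k$ over $S$, and use the formula $1/P^{S\times_kT}=1/P^S+1/P^T-1$ of Dress and Kr\"amer \cite{DK}.
\begin{enumerate}[(1)]
\item
Let $B=k[u,v]/(u,v)^2$.
Then $\syz k\cong k^{\oplus2}$, so $\kappa(B)=2$ and $\Delta(B)=[-\log2,0]$.
\item
The ring $A=k[x,y,z]/(xy,xz,yz,x^2-y^2,x^2-z^2)$ is artinian Gorenstein, with $P^A(s)=1/(1-3s+s^2)$ by \cite[Theorem 2.1]{cod3}.
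The fiber product $A'=k[x,y]/(x^2,y^2)\times_kk[z]/(z^2)$ has the same Hilbert series and the same Poincar\'e series.
However,
$$
\Delta(A)=[-\log\lambda,\log\lambda],\qquad\Delta(A')=[-\log\lambda,0].
$$
\item
As in Jorgensen and Leuschke \cite{JL}, tensor products give non-Gorenstein rings with slowly growing Bass numbers.
The ring $R=A\otimes_kB$ has $P^R=P^AP^B$, so $\kappa(R)=\lambda>2$.
Its Bass series equals that of $B$, which converges for $0<s<1/2$.
Hence $\Delta(R)=[-\log\lambda,\log\lambda]$, although $R$ is not Gorenstein.
\item
Let $R=A[\![w]\!]\times_kk[v]/(v^2)$.
It has two prime ideals $\p\subsetneq\m$.
From $P^{A[\![w]\!]}=(1+s)P^A$ we get $P^R(s)=(1+s)/(1-4s)$.
Since $k\cong(v)$ is a direct summand of $\m$, we have $\Delta_0(R)=[-\log4,0]$.
The ring $R_\p\cong A\otimes_kk(\!(w)\!)$ is Gorenstein with $\kappa_\p=\lambda$.
Therefore
$$
\Delta(R)=[-\log4,\log\lambda].
$$
Here $0<b<\log\kappa(R)$, and the right endpoint comes from a non-maximal prime ideal.
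\end{enumerate}
\end{ex}

\end{document}
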